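# A short proof of the Karpeshina–Lee theorem on limit-periodic Schrödinger operators in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpeshina and Lee proved that a two-dimensional Schrödinger operator with a rapidly convergent limit-periodic potential has a semiaxis of absolutely continuous spectrum. This spectrum is carried by almost plane waves whose isoenergetic curves are distorted circles with holes. We give a short, self-contained proof, under a weaker decay assumption. The main tool is one non-perturbative estimate for periodic operators, obtained by intersecting the complex Fermi curve with its translate.

## 1. Introduction

Let $\Gamma\subset\mathbb R^2$ be a lattice, $\Gamma_n=2^{-n}\Gamma$ and $\Gamma_\infty=\bigcup_n\Gamma_n$. We consider
$$H=-\Delta+V,\qquad V=\sum_{n\ge1}V_n,\qquad \|V_n\|_\infty\le C_0\exp(-2^{\eta n}),$$
where $V_n$ is a real trigonometric polynomial with frequencies in $\{\xi\in\Gamma_n:0<|\xi|\le R_0\}$.

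**Theorem.** *Let $\eta>144$, and choose $s\in(0,1/23]$ with $\eta>6+6/s$. There are a number $\lambda_*$, a closed set $\mathcal G\subset\mathbb R^2$, a continuous function $E:\mathcal G\to[\lambda_*,\infty)$ and functions $\Psi(k,\cdot)$, $k\in\mathcal G$, with the following properties.*

1. *The spectrum of $H$ contains $[\lambda_*,\infty)$.*

2. *For $k\in\mathcal G$ we have $(-\Delta+V)\Psi=E(k)\Psi$, with*
$$\Psi(k,x)=e^{ik\cdot x}\Big(1+\sum_{n\ge1}u_n(k,x)\Big),\qquad \sum_n\|u_n\|_\infty=O(|k|^{-1+5s}),$$
*where $u_n$ is periodic with frequencies in $\Gamma_n$. Moreover,*
$$E(k)=|k|^2+O(|k|^{-2+9s}),\qquad |\mathcal G\cap\{|k|\le R\}|=\pi R^2(1+O(R^{-s})).$$

3. *For every $\lambda=\rho^2\ge\lambda_*$,*
$$\{k\in\mathcal G:E(k)=\lambda\}=\{\varkappa(\lambda,\nu)\nu:\nu\in\mathcal B(\lambda)\},$$
*where $\mathcal B(\lambda)\subset S^1$ has length $2\pi-O(\rho^{-s})$ and $\varkappa=\rho+O(\rho^{-3+9s})$. The function $\varkappa(\lambda,\cdot)$ has Lipschitz constant $O(\rho^{-1+10s})$, and is differentiable along $\mathcal B(\lambda)$ at every non-isolated point.*

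4. *The formula $Sf=\frac1{2\pi}\int_{\mathcal G}f(k)\Psi(k,\cdot)\,dk$ defines an isometry $L^2(\mathcal G)\to L^2(\mathbb R^2)$. Its range reduces $H$, and $S$ identifies this part of $H$ with multiplication by $E$. This part is purely absolutely continuous, with spectrum $[\lambda_*,\infty)$.*

*The sets $\mathcal G$ and $\mathcal B(\lambda)$ are of Cantor type: each is closed, nowhere dense, and a decreasing intersection of sets with finitely many holes in every bounded region.*

### Previous results

For rectangular $\Gamma$ and sufficiently large $\eta$, this is the main theorem of Karpeshina and Lee [1]. Their proof takes $\eta>3\cdot10^4$ and refers to their papers on polyharmonic operators [2, 3] for several steps, including absolute continuity. I know of no other proof.

Skriganov and Sobolev [4] had obtained a semiaxis of spectrum when $V$ is periodic in one direction. Krüger [5] gave a short proof of pure absolute continuity for discrete limit-periodic operators. It uses finite Bloch matrices, and it gives neither intervals of spectrum nor statements at each fixed energy. The quasi-periodic analogues [6, 7] rely on long multiscale arguments and do not contain the theorem.

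### What is new

The contribution is the proof. In [1], resonances are controlled by the "Swiss cheese" induction. Every approximate isoenergetic curve is continued to complex angles, and resolvent poles are tracked from scale to scale, for arbitrary shifts of the quasimomentum. Starting that induction requires a second geometric lemma and nontrivial lattice point estimates.

Here Proposition 1 replaces all of this. It concerns a single periodic operator and needs no induction and no smallness. What remains is an elementary measure estimate (§4), an iteration along one real ray (§5), and a direct treatment of the limiting eigenfunctions (§6). No result of [1–7] is used. Beyond basic analysis, we need only the three textbook facts stated in §3.

Nothing is lost in the exponents. In [1] one fixes $0<\delta<s_1<10^{-4}$ with $\eta s_1>2+4s_1$. The decay exponents obtained there, as powers of $|k|$, are listed below. The choice $s=3.2s_1$ is admissible in our theorem and improves each of them.

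| Error in | [1] | This paper |
|---|---|---|
| eigenfunction | $\frac12-15s_1-8\delta$ | $1-5s$ |
| eigenvalue | $2-30s_1-20\delta$ | $2-9s$ |
| measure | $\delta$ | $s$ |
| radius | $3-30s_1-20\delta$ | $3-9s$ |
| angular derivative | $1-33s_1-22\delta$ | $1-10s$ |

Several ideas are borrowed.

- Periodic approximation, and the combination of Rouché's theorem with the maximum principle, come from [1, 2], where they are used in one complex variable. Lemma 2 is a simple version of the first geometric lemma of [1].
- Using an a priori periodic estimate in place of inductive control of resonances is Krüger's strategy [5].
- Large imaginary quasimomenta go back to Thomas [8]. The approximation of the Fermi curve by two families of lines is classical [9]. Filonov and Kachkovskiy [10] use the same factorization of the symbol to show that band extrema are isolated.

## 2. Notation

Constants $C,c>0$ depend only on $\Gamma,R_0,C_0,\eta,s$. Throughout, $\lambda=\rho^2\ge\lambda_*$, and $\lambda_*$ is sufficiently large in terms of the same data.

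We work with Fourier coefficients, so potentials act by convolution. **The norm $\|\cdot\|$ is the $\ell^1$ norm or the corresponding operator norm**, and $\langle\cdot,\cdot\rangle$ is the $\ell^2$ product. Counting frequencies gives $\|V_n\|\le C4^n\exp(-2^{\eta n})$. Put $w=\sum_n\|V_n\|$. Let $\theta$ be the midpoint of $(6+6/s,\eta)$ and set $K_n=\exp(2^{\theta n})$. For large $n$,
$$\sum_{j\ge n}\|V_j\|\le K_n^{-4}.\tag{1}$$

For $1\le n\le\infty$, let $W_n=\sum_{j\le n}V_j$. For $k\in\mathbb C^2$, define
$$L_n(k)=(k+\xi)^2+W_n-\lambda\quad\text{on }\ell^1(\Gamma_n).$$
Here $(k+\xi)^2=(k_1+\xi_1)^2+(k_2+\xi_2)^2$ acts by multiplication, and the domain is $\{\phi\in\ell^1:|\xi|^2\phi\in\ell^1\}$. For real $k$, this operator is symmetric with respect to $\langle\cdot,\cdot\rangle$. Translating $k$ by an element of $\Gamma_n$ conjugates it by a shift.

Let $\delta_0$ be the unit vector at $\xi=0$, and let $Q$ be the projection that deletes this coordinate. Put
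$$A_n(k)=QL_n(k)Q\quad\text{on }\ell^1(\Gamma_n\setminus\{0\}).$$
Since $r\le\rho+|r^2-\rho^2|/\rho$ for $r\ge0$, for real $k$ and $\phi(0)=0$ we have
$$\big\||k+\xi|\phi\big\|\le2\rho\|\phi\|+\rho^{-1}\|A_n(k)\phi\|.\tag{2}$$

## 3. The Fermi curve and its translates

**Proposition 1.** *Let $1\le n<\infty$ and $M=4^n\lambda$. There is a $\Gamma_n$-periodic set $Z_n\subset\mathbb R^2$, with at most $CM^2$ points modulo $\Gamma_n$, with the following property. If $k\in\mathbb R^2$, $L_n(k)$ is not invertible, and $\operatorname{dist}(k,Z_n)\ge e^{-M}$, then*
$$\|L_n(k+b)^{-1}\|\le e^{CM^3}\qquad\text{for all }b\in\Gamma_{n+1}\setminus\Gamma_n.$$

We use these standard facts about holomorphic functions of two variables; see [11, Ch. 1] and [12, §5].

- **(F1)** A compact analytic subset of an open set in $\mathbb C^2$ is finite.
- **(F2)** An isolated common zero $a$ of $F,\tilde F$ has finite multiplicity $\mu=\dim\mathcal O_a/(F,\tilde F)$. The ideal $(F,\tilde F)$ of the local ring $\mathcal O_a$ contains all monomials of degree $\mu$ in $z-a$. On a small ball about $a$, every holomorphic pair sufficiently close to $(F,\tilde F)$ in the uniform norm has exactly $\mu$ common zeros, counted with multiplicity (Rouché's theorem).
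- **(F3)** If $F(a)=0$, there is a nonconstant holomorphic map $h$ of a disc into $\{F=0\}$ with $h(0)=a$.

*Proof.* There are only three classes of $b$ modulo $\Gamma_n$, so we may fix $b$. For $0\le t\le1$ put
$$T_t(k)=(k+\xi)^2+t(W_n-\lambda),\qquad X_t=\{k\in\mathbb C^2:T_t(k)\text{ is not invertible}\}.$$
Thus $T_1=L_n$, and $X_1$ is the complex Fermi curve.

**Step 1: local equations.** For $k$ in a bounded open set, choose a finite $\Sigma\subset\Gamma_n$ such that $|(k+\xi)^2|\ge w+\lambda+1$ for $\xi\notin\Sigma$. The block of $T_t(k)$ outside $\Sigma$ is invertible by a Neumann series. Let $F_t(k)$ be the determinant of its Schur complement, which is a finite matrix indexed by $\Sigma$.

The function $F_t(k)$ is jointly continuous, holomorphic in $k$, and vanishes exactly on $X_t$. By Cramer's rule, $F_t(k)T_t(k)^{-1}$ is locally bounded. Enlarging $\Sigma$ multiplies $F_t$ by a nowhere vanishing holomorphic function. Hence the multiplicities of common zeros of $F_t(k)$ and $F_t(k+b)$ are well defined and $\Gamma_n$-periodic.

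**Step 2: a boundary free of intersections.** Write $k=\alpha+i\beta$ with $\alpha,\beta\in\mathbb R^2$, and put $k_\pm=\alpha\pm(-\beta_2,\beta_1)\in\mathbb R^2$. Factoring a sum of two squares and using $|k_+-k_-|=2|\beta|$, we get
$$|(k+\xi)^2|=|k_++\xi|\,|k_-+\xi|\ \ge\ |\beta|\min_\pm\operatorname{dist}(k_\pm,\Gamma_n).\tag{3}$$

Let $\omega_1,\omega_2$ be $2^{-n}$ times a fixed basis of $\Gamma$. For a positive integer $m$, put
$$\Pi=\{y_1\omega_1+y_2\omega_2:|y_1|,|y_2|<m+\tfrac14\},\qquad \Omega=\{k\in\mathbb C^2:k_+-k_-\in\Pi\}.$$
There is $r=c2^{-n}$, independent of $m$, such that
$$\operatorname{dist}(b,\Gamma_n)\ge2r,\qquad \operatorname{dist}(\partial\Pi,\Gamma_{n+1})\ge2r.$$

Let $k\in\partial\Omega$. There are no signs $\sigma,\tau$ for which both $k_\sigma$ and $k_\tau+b$ are at distance less than $r$ from $\Gamma_n$. Indeed, subtraction would contradict the first inequality if $\sigma=\tau$, and the second if $\sigma\ne\tau$.

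Also $|\beta|\ge cm2^{-n}$. By (3), at one of the two points $k$ and $k+b$, every diagonal entry of $T_0$ therefore has modulus at least $cm4^{-n}$. Fix $m\le CM$ for which this is at least $w+\lambda+1$. A Neumann series gives:
$$\text{for }k\in\partial\Omega\text{ and all }t,\text{ one of }T_t(k),\ T_t(k+b)\text{ has an inverse of norm}\le1.\tag{4}$$

The map
$$k=x_1\omega_1+x_2\omega_2\ \longmapsto\ z=(e^{2\pi ix_1},e^{2\pi ix_2})$$
identifies $\mathbb C^2/\Gamma_n$ with $(\mathbb C\setminus\{0\})^2$. We use $z$ as a coordinate for periodic sets and functions. The image $U$ of $\Omega$ has compact closure in $(\mathbb C\setminus\{0\})^2$, and $\operatorname{diam}U\le e^{CM}$.

**Step 3: counting intersections.** Let $Y_t=X_t\cap(X_t-b)\cap\overline U$. The set $\{(t,z):z\in Y_t\}$ is compact, and $Y_t\subset U$ by (4). By (F1), each $Y_t$ is finite. By compactness and (F2), its total multiplicity $l$ is locally constant in $t$, and hence constant.

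We compute $l$ at $t=0$. The function $F_0=\prod_{\xi\in\Sigma}(k+\xi)^2$ is a product of distinct linear factors, vanishing on the complex lines $k_+=-\xi$ and $k_-=-\xi$. Since $b\notin\Gamma_n$, a point of $Y_0$ satisfies
$$k_\sigma\in\Gamma_n,\qquad k_{-\sigma}+b\in\Gamma_n$$
for one sign $\sigma$. It lies on exactly one line of $X_0$ and one line of $X_0-b$. These lines are transversal, so the multiplicity is one. Modulo $\Gamma_n$, the point is determined by $\sigma$ and by $k_+-k_-\in\Pi\cap\Gamma_{n+1}$. Therefore
$$l\le2(4m+1)^2\le CM^2.$$

List $Y_1$ as $a_1,\dots,a_l\in U$, with repetition according to multiplicity. Let $Z_n$ consist of the real parts of all the corresponding points $k$.

**Step 4: the maximum principle.** Let $k^0\in X_1$ be real, with $\operatorname{dist}(k^0,Z_n)\ge e^{-M}$, and let $z^0\in U$ be its image. Every nonzero $\zeta\in\mathbb C$ satisfies $|1-\zeta|\ge|\arg\zeta|/\pi$, for the principal argument. Hence $|z^0-a_j|\ge ce^{-M}$ for all $j$.

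Using the Hermitian product of $\mathbb C^2$, define the holomorphic polynomial
$$P(z)=\prod_{j=1}^l\Big\langle z-a_j,\frac{z^0-a_j}{|z^0-a_j|}\Big\rangle .$$
Then $|P(z)|\le\prod_j|z-a_j|$, with equality at $z^0$. On $(X_1\cap\overline U)\setminus Y_1$, consider
$$g(z)=\|P(z)^2\,T_1(k+b)^{-1}\|.$$
This is well defined because shifts are isometries.

Let $a\in Y_1$ have multiplicity $\mu$. By (F2), on $X_1$ near $a$ the quantity $|F_1(k+b)|$ is at least a positive multiple of $|z-a|^\mu$. By Step 1, $g=O(|z-a|^\mu)$ there. So $g$ extends continuously to the compact set $X_1\cap\overline U$, with $g=0$ on $Y_1$. On $X_1\cap\partial U$, (4) gives $g\le(\operatorname{diam}U)^{2l}$.

For $\varepsilon>0$, the function $g+\varepsilon|z|^2$ cannot attain its maximum at a point of $U\setminus Y_1$. To see this, compose it with a small disc $h$ through that point, given by (F3). The norm of a holomorphic operator function is subharmonic. So the composition is subharmonic with Laplacian at least $4\varepsilon|h'|^2$. It is therefore nonconstant and has no interior maximum.

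Letting $\varepsilon\to0$ gives $g(z^0)\le(\operatorname{diam}U)^{2l}$. Thus
$$\|L_n(k^0+b)^{-1}\|\le\Big(\frac{\operatorname{diam}U}{ce^{-M}}\Big)^{2l}\le e^{CM^3}.\qquad\blacksquare$$

## 4. The initial scale

Choose $q=2^N$ with $q\le\rho^s<2q$. Then $q$ is large and $\rho\ge q^{23}$. For $\nu\in S^1$ put
$$d(\xi)=|\rho\nu+\xi|^2-\rho^2=2\rho\,\nu\cdot\xi+|\xi|^2.$$

**Lemma 2.** *Outside a set of directions $\nu$ of length at most $C/q$, the following hold.*

- **(a)** *$|\nu\cdot\gamma|\ge q^{-1}|\gamma|^{-2}$ for all $\gamma\in\Gamma\setminus\{0\}$.*
- **(b)** *$|d(\xi)|\ge q^{-6}$ for all $\xi\in\Gamma_N\setminus\{0\}$.*
- **(c)** *$\max(|d(\xi)|,|d(\xi+p)|)\ge q^7$ for all $\xi,p\in\Gamma_N$ with $0<|p|\le R_0$.*

*Proof.* For a unit vector $\omega$ and a measurable $I\subset[-1,1]$,
$$|\{\nu:\nu\cdot\omega\in I\}|=2\int_I\frac{dx}{\sqrt{1-x^2}}\le C|I|^{1/2}.\tag{5}$$

(a) The excluded length is at most $Cq^{-1}\sum_{\gamma\ne0}|\gamma|^{-3}\le C/q$.

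(b) Failure at $\xi$ means that $\nu\cdot\xi/|\xi|$ is within $h=q^{-6}/(2\rho|\xi|)$ of $-|\xi|/(2\rho)$. This is impossible if $|\xi|>2\rho+1$.

There are at most $C\rho q^2$ points with $\big||\xi|-2\rho\big|\le1$. By (5), each excludes length at most $Cq^{-3}/\rho$. Their total contribution is at most $C/q$.

Group the remaining points into the rings $j\le2\rho-|\xi|<j+1$, with integers $1\le j\le2\rho$. Since $h\le Cq^{-5}/\rho$, in the $j$th ring we have $1-x^2\ge j/(4\rho)$ on the interval of integration in (5). So each point excludes length at most $Ch\sqrt{\rho/j}$. In each ring, $\sum_{\xi\ne0}|\xi|^{-1}\le Cq^2$. The total is at most
$$Cq^{-4}\rho^{-1/2}\sum_{j\le2\rho}j^{-1/2}\le Cq^{-4}.$$

(c) Fix $p$, and suppose that (c) fails at some $\xi$. Put $\zeta=\rho\nu+\xi$. Subtracting the two values of $d$ gives $|\zeta\cdot p|\le Cq^7$. Hence
$$\det(\zeta,p)^2=|\zeta|^2|p|^2-(\zeta\cdot p)^2=\rho^2|p|^2+O(q^{14}).$$
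Since $|p|\ge c/q$, it follows that $\det(\zeta,p)=\pm\rho|p|+O(q^{15}/\rho)$.

Now $\det(\xi,p)\in aq^{-2}\mathbb Z$, where $a$ is the area of a cell of $\Gamma$. Therefore
$$\rho\det(\nu,p)\in\pm\rho|p|+aq^{-2}\mathbb Z+O(q^{15}/\rho).$$
This condition no longer involves $\xi$. It selects a fraction at most $Cq^{17}/\rho\le Cq^{-6}$ of the interval $[-\rho|p|,\rho|p|]$. By (5), it excludes length at most $Cq^{-3}$. There are at most $Cq^2$ vectors $p$. ∎

**Lemma 3.** *If (a)–(c) hold, then $\|A_N(\rho\nu)^{-1}\|\le Cq^6$. Moreover, there is a finitely supported $\psi$ on $\Gamma_N$ with*
$$\psi(0)=1,\qquad\|\psi-\delta_0\|\le Cq^4\rho^{-1},\qquad\|L_N(\rho\nu)\psi\|\le Cq^8\rho^{-2}.$$

*Proof.* Write $W=W_N$ and $W'=QWQ$, so that $A_N(\rho\nu)=d+W'$. By (b) and (c), $|d(\xi)d(\xi')|\ge q$ whenever $W'$ couples $\xi$ and $\xi'$. Hence $\|d^{-1}W'd^{-1}\|\le w/q$. The first claim follows from
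$$(d+W')^{-1}=(d^{-1}-d^{-1}W'd^{-1})\big(1-(W'd^{-1})^2\big)^{-1}.$$

Applying (a) to $\gamma=q\xi$ gives $|d(\xi)|\ge c\rho q^{-4}$ for $\xi\in\Gamma_N$ with $0<|\xi|\le2R_0$. Put
$$\phi_1=-d^{-1}W\delta_0,\qquad\phi_2=-d^{-1}QW\phi_1,\qquad\psi=\delta_0+\phi_1+\phi_2.$$
Both $\phi_j$ are supported in $0<|\xi|\le2R_0$, so $\|\phi_j\|\le C(q^4/\rho)^j$. Also $L_N(\rho\nu)\psi=(W\phi_1)(0)\delta_0+W\phi_2$. Pairing $p$ with $-p$ gives
$$(W\phi_1)(0)=-\sum_{p\ne0}\frac{|\hat W(p)|^2}{d(p)}=-\sum_{p\ne0}\frac{|\hat W(p)|^2|p|^2}{d(p)d(-p)}=O(q^8\rho^{-2}).\qquad\blacksquare$$

## 5. Iteration along a ray

The next lemma turns an approximate solution into an exact one with the same energy and direction.

**Lemma 4.** *Let $k=\kappa\nu$ with $|\kappa-\rho|\le1$. Suppose $\|A_n(k)^{-1}\|\le K$, where $K\ge1$.*

**(i)** *If $|t|\le1/(10\rho K)$, then $\|A_n(k+t\nu)^{-1}\|\le2K$.*

**(ii)** *Suppose $\psi(0)=1$, $\|\psi-\delta_0\|\le1/10$ and $\|L_n(k)\psi\|\le\varepsilon\le1/(10K)$. Then there are $t\in\mathbb R$ and $\psi'$ with*
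$$L_n(k+t\nu)\psi'=0,\qquad\psi'(0)=1,\qquad|t|\le\varepsilon/\rho,\qquad\|\psi'-\psi\|\le8K\varepsilon.$$

*Proof.* Write $L^t=L_n(k+t\nu)$ and $A^t=A_n(k+t\nu)$. Then $L^t=L^0+tD_t$, where $D_t=2\nu\cdot(k+\xi)+t$. By (2), $\|D_t(A^0)^{-1}\|\le5\rho K$ for $|t|\le1$. This proves (i).

For (ii), put $u=\psi-\delta_0$ and let $|t|\le\varepsilon/\rho$. Since $\|A^0u\|\le\varepsilon+w$, (2) gives $\|D_tu\|\le\rho/2$. Hence $\|D_t\psi\|\le3\rho$ and $\|L^t\psi\|\le4\varepsilon$. Define
$$\psi^t=\psi-(A^t)^{-1}QL^t\psi.$$
Then $\psi^t(0)=1$ and $\|\psi^t-\psi\|\le8K\varepsilon$, so $\sup_\xi|\psi^t(\xi)|=1$. By construction, $L^t\psi^t=f(t)\delta_0$ for a continuous function $f$. This function is real, because $f(t)=\langle L^t\psi^t,\psi^t\rangle$. Also
$$f(t)=\langle L^t\psi^t,\psi\rangle=\langle\psi^t,L^0\psi\rangle+t\big(2\kappa+t+\langle\psi^t,D_tu\rangle\big).$$
The first term has modulus at most $\varepsilon$, and the bracket has real part greater than $\rho$. Thus $f(-\varepsilon/\rho)\le0\le f(\varepsilon/\rho)$, and $f$ has a zero. ∎

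**Definition.** Let $\mathcal G$ be the set of $k\in\mathbb R^2$ for which there exist $\lambda=\rho^2\ge\lambda_*$ and $\psi\in\ell^1(\Gamma_\infty)$, with $\psi(0)=1$, such that:

- **(G1)** $L_\infty(k)\psi=0$, $\ \|\psi-\delta_0\|\le\rho^{-1+5s}$, and $\big||k|-\rho\big|\le\rho^{-3+9s}$.
- **(G2)** For every finite $n$ with $2^n>\rho$, we have $\|\phi\|\le2K_n\|A_n(k)\phi\|$ on the domain of $A_n(k)$.
- **(G3)** $|k\cdot\gamma|\ge|\gamma|^{-2}$ for all $\gamma\in\Gamma\setminus\{0\}$.

The equation in (G1) may be read coordinatewise, since any $\ell^1$ solution automatically lies in the domain.

**Proposition 5.** *Let $\lambda\ge\lambda_*$. Outside a set of directions of length $O(\rho^{-s})$, every ray from the origin contains a point satisfying (G1)–(G3) with this $\lambda$.*

*Proof.* **Choice of directions.** Discard the directions excluded by Lemma 2. For each $n\ge N$, put $M_n=4^n\lambda$, and also discard $\nu$ if the segment $[\rho-1,\rho+1]\nu$ comes within $e^{-M_n}$ of $Z_n$. The set $Z_n$ has at most $CM_n^3$ points in the disc of radius $2\rho$. So the total discarded length is at most
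$$C/q+C\sum_nM_n^3e^{-M_n}=O(\rho^{-s}).$$

Fix a remaining direction $\nu$. For $n\ge N$ we have $M_n^3\le C2^{(6+6/s)n}$, so the bound in Proposition 1 is at most $K_n$. Note also that $K_N\ge\exp(c\rho^6)$.

**Induction.** For $n\ge N$ we construct $k_n$ on the segment, and $\psi_n\in\ell^1(\Gamma_n)$, such that
$$L_n(k_n)\psi_n=0,\qquad\psi_n(0)=1,\qquad\|A_n(k_n)^{-1}\|\le K_n.\tag{6}$$
Lemmas 3 and 4 give (6) for $n=N$, with
$$|k_N-\rho\nu|\le Cq^8\rho^{-3},\qquad\|\psi_N-\delta_0\|\le Cq^4\rho^{-1}.\tag{7}$$

Assume (6) for some $n$. Splitting $\Gamma_{n+1}$ into its four cosets modulo $\Gamma_n$ gives
$$A_{n+1}(k_n)=\Big(A_n(k_n)\oplus\bigoplus_{b\ne0}L_n(k_n+b)\Big)+QV_{n+1}Q.$$
By (6) and Proposition 1, the direct sum has an inverse of norm at most $K_n$. Hence $\|A_{n+1}(k_n)^{-1}\|\le2K_n$, by (1). Extending $\psi_n$ by zero, we also have
$$\|L_{n+1}(k_n)\psi_n\|=\|V_{n+1}\psi_n\|\le2K_{n+1}^{-4}.$$
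Since $4K_n\le K_{n+1}$, Lemma 4 gives (6) for $n+1$, with
$$|k_{n+1}-k_n|\le2\rho^{-1}K_{n+1}^{-4},\qquad\|\psi_{n+1}-\psi_n\|\le K_{n+1}^{-2}.\tag{8}$$
By (7) and (8), $k_n$ stays on the segment and $\|\psi_n-\delta_0\|\le1/10$ at every step. So the induction continues.

**The limit.** By (8), $k_n\to k$, and $\psi_n\to\psi$ in $\ell^1(\Gamma_\infty)$. Passing to the limit coordinatewise in (6), and using (7) and (8), gives (G1). Since $|k-k_n|\le1/(10\rho K_n)$, Lemma 4(i) gives (G2). Finally, (G3) follows from Lemma 2(a) and $|k|\ge q$. ∎

## 6. Proof of the theorem

### 6.1. A two-point identity

Let $k,k'\in\mathcal G$ have data $(\lambda,\psi)$ and $(\lambda',\psi')$. Write $\psi=\delta_0+u$ and $\psi'=\delta_0+u'$. Pairing each eigenvalue equation with the other eigenvector and subtracting gives
$$\lambda'-\lambda=(k'-k)\cdot(k'+k+v),\qquad v=\frac{2\sum_\xi\xi\,u'(\xi)\overline{u(\xi)}}{\langle\psi',\psi\rangle}.\tag{9}$$
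Since $A_\infty(k)u=-V\delta_0$, (2) and (G1) give $\||\xi|u\|\le C\rho^{5s}$. The same holds for $u'$ with $\rho'$. Using this for the smaller energy and (G1) for the larger, we obtain
$$|v|\le C\max(\rho,\rho')^{-1+10s}.\tag{10}$$
In particular, $\lambda$ is determined by $k$ and depends continuously on it. We call it $E(k)$.

### 6.2. Simplicity and decay

Let $k\in\mathcal G$, $\lambda=E(k)$ and $2^n>\rho$. Suppose $\phi\in\ell^1(\Gamma_\infty)$ solves $L_\infty(k)\phi=0$. Let $\chi$ be the indicator of either $\Gamma_n$ or $\Gamma_n\setminus\Gamma_{n-1}$. It commutes with $W_{n-1}$, so
$$L_n(k)\chi\phi=V_n\chi\phi-\chi(V-W_{n-1})\phi.$$
If $(\chi\phi)(0)=0$, then (1) and (G2) give $\|\chi\phi\|\le4K_n^{-3}\|\phi\|$.

The first choice of $\chi$, with $n\to\infty$, shows that a solution vanishing at $0$ vanishes identically. So the $\ell^1$ eigenspace is one-dimensional, and $\psi=\psi_k$ is unique. The second choice gives
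$$|\psi_k(\xi)|\le8K_n^{-3}\qquad(\xi\in\Gamma_n\setminus\Gamma_{n-1},\ 2^n>\rho).\tag{11}$$

### 6.3. Closedness and the eigenfunctions

Let $k^j\in\mathcal G$ converge to $k$. Along a subsequence, $E(k^j)$ converges and $\psi_{k^j}$ converges coordinatewise. Condition (G1) passes to the limit by Fatou's lemma and dominated convergence, since $\hat V\in\ell^1$. Conditions (G2) and (G3) pass to the limit directly. Thus $\mathcal G$ is closed. By uniqueness, each function $k\mapsto\psi_k(\xi)$ is continuous.

Put
$$\varphi_k=\psi_k/\|\psi_k\|_{\ell^2},\qquad\Psi(k,x)=\sum_{\xi\in\Gamma_\infty}\varphi_k(\xi)e^{i(k+\xi)\cdot x}.$$
This is a bounded $C^2$ solution of $(-\Delta+V)\Psi=E(k)\Psi$. We have $\|\varphi_k-\delta_0\|=O(\rho^{-1+5s})$. Splitting $\varphi_k-\delta_0$ over $\Gamma_1,\ \Gamma_2\setminus\Gamma_1,\dots$ defines the functions $u_n$. Together with (G1), this proves assertion 2, apart from the area estimate, which is proved in §6.5.

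### 6.4. Isoenergetic curves

For two points $\kappa\nu,\kappa'\nu\in\mathcal G$ on one ray, (9) and (10) give
$$E(\kappa'\nu)-E(\kappa\nu)=(\kappa'^2-\kappa^2)\big(1+O(\max(\rho,\rho')^{-1})\big).\tag{12}$$
Hence each level set $\{E=\lambda\}$ meets each ray at most once. Being compact, it is a graph $\varkappa(\lambda,\nu)\nu$ over a closed set $\mathcal B(\lambda)\subset S^1$. Proposition 5 gives the length of $\mathcal B(\lambda)$, and (G1) gives the estimate for $\varkappa-\rho$.

For two points $k=\varkappa\nu$ and $k'=\varkappa'\nu'$ of this level set, (9) gives $|\varkappa'^2-\varkappa^2|\le|v|\,|k'-k|$. By (10),
$$|\varkappa'-\varkappa|\le C\rho^{-1+10s}|\nu'-\nu|.$$
As $k'\to k$, the vector $v$ converges to a real vector, by dominated convergence. Dividing (9) by the angle between $\nu$ and $\nu'$ then shows that the difference quotients of $\varkappa$ converge. This proves assertion 3.

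By (G3), $\mathcal G$ misses every line through the origin perpendicular to a nonzero vector of $\Gamma$. These lines are dense, so $\mathcal G$ and $\mathcal B(\lambda)$ are nowhere dense. Having positive length, $\mathcal B(\lambda)$ must have infinitely many holes.

Let $\mathcal G_n$ be the union of the closed dyadic squares of side $2^{-n}$ that meet $\mathcal G$. These sets decrease, by the removal of smaller and smaller squares, and each has finitely many holes in every bounded region. Their intersection is $\mathcal G$, because $\mathcal G$ is closed. Dyadic arcs do the same for $\mathcal B(\lambda)$. This proves the Cantor type statement.

### 6.5. Measure

Let $I\subset[\lambda_0,\infty)$ be a bounded Borel set, where $\lambda_0\ge\lambda_*$. By (12), on each ray the map $\kappa^2\mapsto E(\kappa\nu)$, restricted to energies at least $\lambda_0$, is bi-Lipschitz with constants $1+O(\lambda_0^{-1/2})$. Polar coordinates, Fubini's theorem and assertion 3 give
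$$|E^{-1}(I)|=\frac{1+O(\lambda_0^{-1/2})}{2}\int_I|\mathcal B(\lambda)|\,d\lambda=\pi|I|\big(1+O(\lambda_0^{-s/2})\big).\tag{13}$$

Thus the image of area under $E$ is absolutely continuous, with positive density $\pi+O(\lambda^{-s/2})$ on $[\lambda_*,\infty)$. So multiplication by $E$ on $L^2(\mathcal G)$ is purely absolutely continuous, with spectrum $[\lambda_*,\infty)$.

Moreover, $E^{-1}([\lambda_*,R^2-1])$ lies in the disc of radius $R$. Integrating the density gives the area estimate in assertion 2.

### 6.6. The isometry

Suppose $k,k+b\in\mathcal G$, with $0\ne b\in\Gamma_\infty$. Then $\varphi_k$ and $\varphi_{k+b}(\cdot-b)$ are eigenvectors of the same symmetric operator $(k+\xi)^2+V$. They are concentrated at $0$ and $b$ respectively, so they are not proportional. By §6.2, their eigenvalues differ. Hence
$$\langle\varphi_k,\varphi_{k+b}(\cdot-b)\rangle=0.\tag{14}$$

Let $f$ be a bounded measurable function on $\mathcal G$ with bounded support. Extend $f$ and $\varphi_k$ by zero for $k\notin\mathcal G$. Then
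$$Sf(x)=\frac1{2\pi}\int g(p)e^{ip\cdot x}\,dp,\qquad g(p)=\sum_{\xi\in\Gamma_\infty}f(p-\xi)\varphi_{p-\xi}(\xi).$$

The sum of the absolute values of these terms is integrable in $p$, because $\|\varphi_k\|\le2$. It is also bounded. Indeed, uniformly in $p$, only $O(4^n)$ points $\xi\in\Gamma_n\setminus\Gamma_{n-1}$ contribute, and by (11) each contributes $O(K_n^{-3})$, with constants depending on $f$.

We may therefore apply the theorems of Plancherel and Fubini. Expand $|g|^2$ as a sum over $\xi,\xi'$, and substitute $k=p-\xi$ and $b=\xi-\xi'$. By (14),
$$\|Sf\|_{L^2}^2=\sum_{b\in\Gamma_\infty}\int f(k)\overline{f(k+b)}\,\langle\varphi_k,\varphi_{k+b}(\cdot-b)\rangle\,dk=\int_{\mathcal G}|f|^2\,dk.$$
So $S$ extends to an isometry on $L^2(\mathcal G)$.

For the same functions $f$, Fubini's theorem gives $(-\Delta+V)Sf=S(Ef)$ as distributions. Hence $Sf\in H^2(\mathbb R^2)$ and $HSf=S(Ef)$. Applying this to $(E-z)^{-1}f$ and using density, we get
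$$(H-z)^{-1}S=S(E-z)^{-1}\qquad(z\notin\mathbb R).$$
Thus the range of $S$ reduces $H$, and this part of $H$ is unitarily equivalent to multiplication by $E$. With §6.5, this proves assertion 4, and therefore assertion 1. ∎

## References

1. Yu. Karpeshina and Y.-R. Lee, *Spectral properties of a limit-periodic Schrödinger operator in dimension two*, J. Anal. Math. 120 (2013); arXiv:1008.4632.
2. Yu. Karpeshina and Y.-R. Lee, *Spectral properties of polyharmonic operators with limit-periodic potential in dimension two*, J. Anal. Math. 102 (2007); arXiv:math-ph/0601008.
3. Yu. Karpeshina and Y.-R. Lee, *Absolutely continuous spectrum of a polyharmonic operator with a limit periodic potential in dimension two*, Comm. Partial Differential Equations 33 (2008); arXiv:0711.4404.
4. M. M. Skriganov and A. V. Sobolev, *On the spectrum of polyharmonic operators with limit-periodic potentials*, St. Petersburg Math. J. 17 (2006).
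5. H. Krüger, *Absolutely continuous spectrum for limit-periodic Schrödinger operators*, arXiv:1304.2805.
6. Yu. Karpeshina and R. Shterenberg, *Extended states for the Schrödinger operator with quasi-periodic potential in dimension two*, arXiv:1408.5660.
7. Yu. Karpeshina, L. Parnovski and R. Shterenberg, *Bethe–Sommerfeld conjecture and absolutely continuous spectrum of multi-dimensional quasi-periodic Schrödinger operators*, arXiv:2010.05881.
8. L. E. Thomas, *Time dependent approach to scattering from impurities in a crystal*, Comm. Math. Phys. 33 (1973).
9. J. Feldman, H. Knörrer and E. Trubowitz, *Riemann Surfaces of Infinite Genus*, CRM Monograph Series 20, AMS, 2003.
10. N. Filonov and I. Kachkovskiy, *On the structure of band edges of 2-dimensional periodic elliptic operators*, Acta Math. 221 (2018); arXiv:1510.04367.
11. E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
12. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.
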